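\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Xset}{\mathsf{X}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Zh}{\hat Z}
\newcommand{\reg}{\mathbf{1}_{\mathrm{reg}}}

\title{On the cost of simulating the joint smoothing distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much simulation is needed to draw a trajectory from the joint smoothing distribution of a state space model, given the proposal kernels and first-stage weights of an auxiliary particle filter (APF). For bounded weights, horizon $n$ and total variation tolerance $\varepsilon$, the minimax cost over all procedures is of order $nL$. Here $L$ is the shortest look-ahead whose truncation error is at most $\varepsilon\sqrt{L/n}$. Without forgetting the cost is quadratic, and no procedure improves on the APF by more than a constant factor. Under strong mixing, with transitions that can only be simulated, it is of order $n\min\{n,\log(n/\varepsilon)\}$. The optimum is attained by a new exact version of the APF, applied to overlapping windows. We also show that $n^{-1/4}$ is, up to a logarithm, the accuracy of the weights and proposals at which linear cost becomes possible.
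\end{abstract}

\section{Introduction}

A \emph{state space model} consists of a hidden Markov chain $X_1,X_2,\ldots$ and observations $Y_1,Y_2,\ldots$, each a noisy reading of the current state. Inference about the hidden path rests on the \emph{joint smoothing distribution} $\phi_n$, the law of $X_{1:n}$ given $Y_{1:n}$. Outside a few special cases this law is accessible only by simulation.

The \emph{auxiliary particle filter} (APF) of Pitt and Shephard (1999) grows $N$ trajectories by means of proposal kernels, and uses \emph{first-stage weights} to decide which of them get offspring. Douc et al.\ (2007) found the first-stage weights that add least to the asymptotic variance in one iteration, and noted that in practice these must be approximated. They also proved finite-sample bounds which are uniform in $n$ for functions of the last state, but grow with $n$ for functions of the whole path. This growth reflects \emph{path degeneracy}, a central weakness of particle methods (Kantas et al., 2015). Two questions follow. Given proposals and imperfect first-stage weights, how much work does it take to simulate $\phi_n$? Is the APF the best use of these ingredients?

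With $N$ proportional to $n$, and hence at cost $n^2$, a particle filter returns a trajectory whose law is close to $\phi_n$ (Lindsten et al., 2015; Andrieu et al., 2018; Huggins and Roy, 2019). Lee et al.\ (2014) obtain exact draws at the same cost, given a valid lower bound on a regeneration probability that depends on estimated normalising constants. The backtracking walk of Sinclair and Jerrum (1989), adapted to language models by Rohatgi et al.\ (2025), is quadratic as well. Cheaper smoothers either target marginal laws (Olsson et al., 2008) or use transition densities or couplings (Dau and Chopin, 2023; Karjalainen et al., 2023). The closest lower bound we know of is that of Golowich et al.\ (2026), who show that particle methods without look-ahead need at least of order $\log n/\log\log n$ particles.

Our main result, Theorem~\ref{th:main}, gives matching upper and lower bounds for every horizon, every small tolerance and every rate of forgetting. The lower bound covers all procedures, including those that look ahead, backtrack or learn better weights from their own simulations. When no forgetting is assumed, the optimal cost is of order $n^2$, and the APF is optimal up to a constant factor at smaller budgets too (Theorem~\ref{th:apf}). When the effect of observations $r$ steps ahead decays like $r^{-\gamma}$, the optimal cost at fixed tolerance drops to $n^{1+1/(1+2\gamma)}$. The upper bound rests on an exact sampler (Theorem~\ref{th:exact}) that uses a bounded expected number of APF runs and needs no prior estimate of a normalising constant.

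Section~\ref{sec:appl} treats two cases in more detail. Under strong mixing the optimal cost at fixed tolerance is $n\log n$, while exact simulation still costs $n^2$. With weights and proposals of relative error $\delta$, the optimal cost is $n+\delta^4n^2$ up to a logarithm. Like the finite-sample bounds of Douc et al.\ (2007), all our results assume bounded weights. We have not tried to optimise numerical constants.

\section{Notation and basic concepts}

\subsection{Model description}

Let $\Xset_1,\ldots,\Xset_n$ be measurable spaces and $\Xset_0$ a single point. A \emph{model} consists of Markov kernels $M_k$ from $\Xset_{k-1}$ to $\Xset_k$ and bounded measurable functions $G_k\ge0$ on $\Xset_k$. Its target is the probability measure
\begin{equation}\label{eq:target}
\phi_n(\ud x_{1:n})=\frac1Z\prod_{k=1}^nG_k(x_k)\,M_k(x_{k-1},\ud x_k).
\end{equation}
For $k\le m$ define backward functions by
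\[
H_{m,m}=1,\qquad h_{k,m}=G_kH_{k,m},\qquad H_{k-1,m}=M_kh_{k,m},
\]
so that $Z=H_{0,n}$. We write $\osc f=\sup f-\inf f$. The letters $c$ and $C$ denote positive constants that may change from line to line and are universal unless stated otherwise.

Consider a state space model with transition kernel $Q$, fixed observations and likelihood functions $g_k$. Let $R_k$ be proposal kernels and $t_k>0$ first-stage weight functions, with $t_0=t_n=1$. Take the path $x_{1:k}$ as the state at step $k$, let $M_k$ append a draw from $R_k(x_{k-1},\cdot)$, and put
\[
G_k(x_{1:k})=g_k(x_k)\,\frac{\ud Q(x_{k-1},\cdot)}{\ud R_k(x_{k-1},\cdot)}(x_k)\,\frac{t_k(x_{1:k})}{t_{k-1}(x_{1:k-1})},
\]
reading $Q$ as the initial law when $k=1$ (Johansen and Doucet, 2008). Then \eqref{eq:target} is the joint smoothing distribution, and
\begin{equation}\label{eq:meaning}
H_{k,n}(x_{1:k})=p(y_{k+1:n}\mid x_k)/t_k(x_{1:k}).
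\end{equation}
Thus $H_{k,n}$ is the error made by the first-stage weight as a forecast of the future likelihood. Multiplying $G_k$ by a constant does not affect $\phi_n$.

\subsection{The auxiliary particle filter}

A \emph{run} of the single-stage APF generates particles $\xi_k^1,\ldots,\xi_k^N$ for $k=1,\ldots,n$. At step 1 they are independent draws from $M_1$. At step $k>1$ each particle independently selects a parent with probability proportional to $G_{k-1}$ and moves from it according to $M_k$. We denote their common conditional law by $\Phi_k$ and put
\[
\bar G_k=\frac1N\sum_{i=1}^NG_k(\xi_k^i),\qquad \Zh=\prod_{k=1}^n\bar G_k .
\]
The run returns $\Zh$ and the ancestral line $\hat X$ of a final particle selected with probability proportional to $G_n$. If some $\bar G_k$ vanishes, the run halts with $\Zh=0$ and an arbitrary $\hat X$.

Let $x=x_{1:n}$ be a trajectory with positive weights. In a \emph{conditional run} given $x$ (Andrieu et al., 2010), the first particle is set to $x_k$ at every step. The other $N-1$ are generated as above and may select the first as a parent. We write $\E_x$ for the corresponding expectation.

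\subsection{Simulation procedures and their cost}

A \emph{query} is either a draw from $M_k(x,\cdot)$ or an evaluation of $G_k(x)$, for a freely chosen step $k$ and state $x$. A \emph{procedure} knows the state spaces and a class $\mathcal C$ containing the model. It makes queries by any adaptive, randomised rule and then outputs a trajectory. Its \emph{cost} is the expected number of queries. Its \emph{error} is the total variation distance $\sup_A|\Prob(\text{output}\in A)-\phi_n(A)|$. The quantity of interest is
\[
T(\mathcal C,\varepsilon)=\inf\Big\{\sup_{\mathcal C}\text{cost}\;:\;\text{procedures with error at most $\varepsilon$ on every model in }\mathcal C\Big\}.
\]
A run, conditional or not, makes at most $2nN$ queries. In our lower bounds all computation other than queries is free. Our algorithms query only states that they have generated, and their remaining expected work is proportional to their cost.

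\section{Bounds for exact and blockwise simulation}

\subsection{Exact simulation}

We impose two assumptions, with known constants $\alpha,\beta\ge1$.
\begin{itemize}
\item[\bf(A1)] \emph{For all $k$, $G_k\le1$ and $M_kG_k\ge1/\alpha$ everywhere.}
\item[\bf(A2)] \emph{For all $k\le m$, $\sup H_{k,m}\le\beta\inf H_{k,m}$.}
\end{itemize}
The first concerns a single step and allows weights to vanish. By \eqref{eq:meaning}, the second measures the quality of the first-stage weights. Note that
\begin{equation}\label{eq:average}
H_{k,n}(x)/H_{k,m}(x)\ \text{ is an average of values of }H_{m,n}.
\end{equation}
Hence, if the inequality in (A2) holds for $m=n$ with constant $\beta_0$, then (A2) holds with $\beta=\beta_0^2$. Neither assumption requires the hidden chain to mix.

Call a run \emph{regular} if $\bar G_k\ge1/(2\alpha)$ for all $k$, and write $\reg$ for the indicator of this observable event.

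\begin{lemma}\label{lem:run}
Part (i) below holds for every model, and parts (ii) and (iii) hold under (A1) and (A2).
\begin{itemize}
\item[(i)] For measurable $f\ge0$, $\E[\Zh f(\hat X,\Zh)]=Z\int\E_x[f(x,\Zh)]\,\phi_n(\ud x)$.
\item[(ii)] $\E_x[\Zh]\le(1+\alpha\beta/N)^nZ$ for every $x$ with positive weights.
\item[(iii)] $\E[\reg]\ge1-4\alpha n/N$ and $\E[\reg Z/\Zh]\le(1+10\alpha\beta/N)^n$.
\end{itemize}
\end{lemma}

Part (i) is due to Andrieu et al.\ (2010), and bounds like (ii) appear in Lindsten et al.\ (2015) and Andrieu et al.\ (2018). Section~\ref{app:run} proves all three parts.

For $z>0$ define
\[
p_0=\E\Big[\reg\frac{z}{z+\Zh}\Big],\qquad p(x)=\E_x\Big[\frac z{z+\Zh}\Big].
\]
These numbers are unknown, but a coin with either success probability can be tossed at the price of one run.

\medskip
\noindent\textbf{Algorithm 1} (Exact APF). All runs are fresh and use $N=\lceil16\alpha\beta n\rceil$ particles.
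\begin{enumerate}
\item Perform a run. If it is not regular, start again; otherwise set $z=\Zh$.
\item Perform another run, giving $(\hat X,\Zh)$. With probability $z/(z+\Zh)$ return to step 1.
\item With probability $\varrho=p_0/\{15p(\hat X)\}$ output $\hat X$. Otherwise return to step 1.
\end{enumerate}

The proof shows that $\varrho\le1/3$ for every $z$, so step 3 can be carried out with known Bernoulli factories. Repeatedly toss the $p_0$-coin with probability $1/16$ and the $p(\hat X)$-coin otherwise, until a toss succeeds (cf.\ Gon\c{c}alves et al., 2017). The successful coin is the $p_0$-coin with probability $u=\varrho/(1+\varrho)\le1/4$. Huber (2016) gives an algorithm that turns coins of unknown probability $u\le1/4$ into a coin of probability $2u$, using at most 38 tosses on average. Now draw $D$ with $\Prob(D=j)=2^{-j}$, $j\ge1$, and accept if $D$ independent $2u$-coins all succeed (cf.\ Nacu and Peres, 2005). This has probability $\sum_{j\ge1}u^j=\varrho$.

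\begin{theorem}\label{th:exact}
Assume (A1) and (A2). The output of Algorithm 1 has law exactly $\phi_n$, and its cost is at most $C\alpha\beta n^2$.
\end{theorem}

The proof is in Section~\ref{app:exact}. A poor pilot estimate $z$ can slow the algorithm down but cannot bias it. This is what keeps logarithmic factors out of the next result.

\subsection{Blockwise simulation}

Let $\psi:\{1,\ldots,n\}\to[0,\infty]$ be non-increasing, with $\psi(n)=0$.
\begin{itemize}
\item[\bf(A3)] \emph{For all $k,r\ge1$ with $k+r\le n$, $\osc\log(H_{k,n}/H_{k,k+r})\le\psi(r)$.}
\end{itemize}
Thus $\psi(r)$ bounds the error left in the first-stage weights after an exact look-ahead of $r$ steps. Taking $\psi(r)=\infty$ for $r<n$ makes the assumption void.

\medskip
\noindent\textbf{Algorithm 2} (Blockwise APF with block length $\ell$). For $s=0,\ell,2\ell,\ldots$ with $s<n$:
\begin{enumerate}
\item Put $e=\min(s+\ell,n)$ and $m=\min(s+2\ell,n)$.
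\item Apply Algorithm 1 to steps $s+1,\ldots,m$ of the model, started from the state $x_s$ already chosen.
\item Keep $x_{s+1:e}$ and discard the rest.
\end{enumerate}

\begin{theorem}\label{th:block}
Assume (A1)--(A3) and let $1\le\ell\le n$. Algorithm 2 has error at most $\frac14\psi(\ell)\sqrt{n/\ell}$ and cost at most $C\alpha\beta n\ell$.
\end{theorem}

The proof is in Section~\ref{app:block}. Looking ahead before fixing a state is an established idea (Doucet et al., 2006; Lin et al., 2013). In Algorithm 2 each window is sampled exactly, and the truncation errors add in squares. The next section shows that this combination cannot be improved.

\section{Identifying the optimal cost}

Let $\mathcal C_n(\alpha,\beta,\psi)$ be the class of models satisfying (A1)--(A3), and define
\[
L=\min\big\{r\in\{1,\ldots,n\}:\psi(r)\le\varepsilon\sqrt{r/n}\big\}.
\]
From now on $n\ge2$ and $\varepsilon_0=1/400$.

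\begin{theorem}\label{th:main}
For all $4\le\beta\le\alpha$, all $\psi$ and all $0\le\varepsilon\le\varepsilon_0$,
\[
c\,\alpha\beta\,nL\;\le\;T\big(\mathcal C_n(\alpha,\beta,\psi),\varepsilon\big)\;\le\;C\,\alpha\beta\,nL .
\]
The upper bound is attained by Algorithm 2 with $\ell=L$. The lower bound holds even if the procedure is given the kernels $M_k$ in full.
\end{theorem}

The proof is in Section~\ref{app:main}. If $\beta>\alpha\ge4$, the upper bound is unchanged, and the lower bound holds with $\alpha^2$ in place of $\alpha\beta$ because the classes are nested. The dependence on $n$, $\psi$ and $\varepsilon$ is therefore the same. For example, the profile $\psi(r)=r^{-\gamma}$, $r<n$, gives a cost of order $n\min\{n,(n/\varepsilon^2)^{1/(1+2\gamma)}\}$.

Without forgetting, $L=n$. The following result, proved in Section~\ref{app:apf}, describes what can then be done with a smaller budget.

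\begin{theorem}\label{th:apf}
Let $4\le\beta\le\alpha$ and $N\ge\alpha\beta$, and consider the models satisfying (A1) and (A2).
\begin{itemize}
\item[(i)] One run of the APF with $N$ particles has error at most $1-\exp(-\alpha\beta n/N)$ on each of them.
\item[(ii)] For any procedure making at most $2nN$ queries, the supremum of the error over these models is at least $1-2\exp(-c\,\alpha\beta n/N)$.
\end{itemize}
\end{theorem}

Path degeneracy is thus a property of the problem. For fixed $\alpha$ and $\beta$, even an overlap of $1/n$ with the target requires $N$ of order at least $n/\log n$. This remains true with second-stage resampling, with other selection schemes, with backtracking, and with weights refitted from earlier runs as in Guarniero et al.\ (2017).

The lower bounds come from the following situation. At the start of each block of about $\ell$ steps the chain picks one of two branches. One branch is more likely under $\phi_n$ by a margin $\Delta$, but its advantage is spread evenly over the block and hidden in the noise of the weights. Each query then carries information of order $(\Delta/\ell)^2$, whereas reproducing the margin takes information of order $\Delta^2$. A block therefore costs $\ell^2$ queries, however small $\Delta$ is. The margins cannot be ignored once $\Delta\sqrt{n/\ell}$ exceeds $\varepsilon$, and (A3) permits such margins for $\ell$ up to the order of $L$.

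\section{Applications}\label{sec:appl}

\subsection{Strongly mixing models}

Let $\mathcal S_n(\Lambda)$ be the class of models on a common state space, with a known probability measure $\mu$, in which each $M_k$ has a density $q_k$ with respect to $\mu$ and
\[
1/\Lambda\le q_k\le\Lambda,\qquad G_k\le1,\qquad \mu G_k\ge1/\Lambda .
\]
For the bootstrap filter these are the conditions behind the time-uniform bounds of Douc et al.\ (2007), except that the transitions may now depend on time. The densities $q_k$ cannot be queried.

\begin{theorem}\label{th:mixing}
Let $\Lambda\ge4$ and $0\le\varepsilon\le\varepsilon_0$. Then, with $C$ depending only on $\Lambda$,
\[
c\,n\min\{n,\log(n/\varepsilon)\}\le T\big(\mathcal S_n(\Lambda),\varepsilon\big)\le C\,n\min\{n,\log(n/\varepsilon)\}.
\]
In particular, the cost of exact simulation is of order $n^2$.
\end{theorem}

For $\varepsilon>0$, Algorithm 2 therefore produces the whole trajectory online, with a delay of $O(\log(n/\varepsilon))$ steps and working storage for $O(\log^2(n/\varepsilon))$ states. The lower bound does not follow from Theorem~\ref{th:main}, since the models used there are not strongly mixing. Section~\ref{app:mixing} gives a separate construction, which uses time-dependent transitions.

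\subsection{Nearly exact first-stage weights}

For $0<\delta\le1$, let $\mathcal D_n(\delta)$ be the class of models with positive weights and $\osc\log h_{k,n}\le\delta$ for all $k$. An APF belongs to this class if its first-stage weights are within a factor $e^{\pm\delta/4}$ of $p(y_{k+1:n}\mid x_k)$ and its proposals are within the same factor of the transitions of $\phi_n$. No forgetting is assumed.

\begin{theorem}\label{th:near}
Let $0<\varepsilon\le\varepsilon_0$ and $A=n^2\delta^2\min(1,\delta^2/\varepsilon^2)$. Then
\[
c\,(n+A)\le T\big(\mathcal D_n(\delta),\varepsilon\big)\le C\Big(n+A\log\frac1{\varepsilon\delta}\Big).
\]
\end{theorem}

The proof is in Section~\ref{app:near}. We do not know whether the logarithm can be removed. For fixed $\varepsilon$, linear cost is possible when $\delta\le(n\log n)^{-1/4}$ and impossible when $\delta n^{1/4}\to\infty$. By comparison, the usual variance bound for importance sampling gives linear cost only for $\delta$ of order $n^{-1/2}$ or less. Hayes and Sinclair (2010) earlier showed that the walk of Sinclair and Jerrum (1989) can be accelerated when $\delta\to0$.

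\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:run}}\label{app:run}

(i) Fix the particle indices along the selected line. In the joint law of the run, the selections and moves along this line contribute the factor
\[
\prod_{k=1}^nM_k(x_{k-1},\ud x_k)\frac{G_k(x_k)}{N\bar G_k}=\frac{Z\,\phi_n(\ud x)}{N^n\Zh}.
\]
The remaining factors form, after relabelling, the law of a conditional run given $x$. Multiply by $\Zh f$ and sum over the $N^n$ choices of indices.

For the other parts write $h_k=h_{k,n}$ and $\kappa=\alpha\beta$, and put
\[
U_k=\frac1N\sum_{i=1}^N\frac{h_k(\xi_k^i)}{\Phi_kh_k}.
\]
We have $\Phi_1h_1=Z$, $h_n=G_n$ and, for $k<n$, $N^{-1}\sum_ih_k(\xi^i_k)=\bar G_k\,\Phi_{k+1}h_{k+1}$. Hence, in both kinds of run, provided $\Zh>0$,
\begin{equation}\label{eq:product}
\Zh/Z=U_1\cdots U_n .
\end{equation}
Let $w=\alpha\,\Phi_kh_k/\inf H_{k,n}$, which is determined by the particles at step $k-1$. By (A1), $w\ge1$. By (A1) and (A2), $h_k/\Phi_kh_k\le\kappa/w$ everywhere.

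(ii) In a conditional run, $N-1$ of the summands of $U_k$ have conditional mean one and the other is at most $\kappa$. So $U_k$ has conditional mean at most $1+\kappa/N$, and \eqref{eq:product} gives the claim.

(iii) Condition on the particles before step $k$. Since $G_k\le1$ and $\Phi_kG_k\ge1/\alpha$, Chebyshev's inequality gives $\Prob\{\bar G_k<1/(2\alpha)\}\le4\alpha/N$. Summing over $k$ proves the first bound.

Next, $U_k$ has mean one and variance at most $\kappa/(wN)$. The polynomial $2-u+2(u-1)^2$ is positive and dominates $1/u$ for $u\ge1/2$, so
\[
\E[1/U_k;\,U_k\ge1/2]\le1+2\kappa/N .
\]
If $\bar G_k\ge1/(2\alpha)$, then $U_k\ge\alpha\bar G_k/w\ge1/(2w)$. Moreover $\Prob(U_k<1/2)\le4\kappa/(wN)$. Therefore
\[
\E[1/U_k;\,\bar G_k\ge1/(2\alpha)]\le1+2\kappa/N+8\kappa/N .
\]
Successive conditioning in \eqref{eq:product} completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:exact}}\label{app:exact}

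Since $N\ge16\alpha\beta n$ and $e^{10/16}<2$, Lemma~\ref{lem:run} gives
\[
\E[\Zh]=Z,\qquad \E_x[\Zh]\le2Z,\qquad \E[\reg Z/\Zh]\le2,\qquad\E[\reg]\ge3/4 .
\]
By Markov's inequality,
\begin{equation}\label{eq:quarter}
\Prob(\text{the run is regular and }\Zh\le2Z)\ge1/4 .
\end{equation}
Jensen's inequality yields $1/p(x)\le1+2Z/z$. Also $p_0\le\min(1,2z/Z)$. Thus
\[
p_0/p(x)\le p_0+2Zp_0/z\le5,
\]
so $\varrho\le1/3$ and step 3 is valid for every $z$.

Call one pass through the algorithm an attempt. By Lemma~\ref{lem:run}(i), the probability, given $z$, that an attempt outputs a trajectory in a set $F$ is
\[
\E\Big[\frac{\Zh}{z+\Zh}\,\frac{p_0\mathbf 1_F(\hat X)}{15p(\hat X)}\Big]
=Z\int_F\frac{p(x)}z\,\frac{p_0}{15p(x)}\,\phi_n(\ud x)=\frac{Zp_0}{15z}\,\phi_n(F).
\]
The attempts are independent and identically distributed, so the output has law $\phi_n$.

If $z\le2Z$, then \eqref{eq:quarter} gives $Zp_0/z=\E[\reg Z/(z+\Zh)]\ge1/16$. Applying \eqref{eq:quarter} also to the run in step 1, an attempt succeeds with probability at least $1/960$.

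Given $z$ and $\hat X$, one $u$-coin takes on average at most $2/p(\hat X)\le2(1+2Z/z)$ runs. By Wald's identity, step 3 takes on average at most $C(1+Z/z)$ runs. Averaging over step 1 and using $\E[\reg Z/\Zh]\le2$, the expected number of runs in an attempt is at most $C$. By Wald's identity again, the same is true of the whole algorithm. Each run makes at most $2nN$ queries. \qed

\subsection{Proof of Theorem~\ref{th:block}}\label{app:block}

Each window, with any starting state, satisfies (A1) and (A2). Theorem~\ref{th:exact} then bounds the cost by $\lceil n/\ell\rceil\,C\alpha\beta(2\ell)^2$.

Given $x_{1:s}$, the block $x_{s+1:e}$ produced by the algorithm has law proportional to
\[
H_{e,m}(x_e)\prod_{k=s+1}^eG_k(x_k)\,M_k(x_{k-1},\ud x_k).
\]
Its conditional law under $\phi_n$ has the same form with $H_{e,n}$ in place of $H_{e,m}$. The two laws agree if $m=n$. Otherwise $m=e+\ell$, and the second law is the first reweighted by $e^f$, where $\osc f\le\psi(\ell)$. Their Kullback--Leibler divergence is $\log\E[e^f]-\E[f]$, which is at most $\psi(\ell)^2/8$ by Hoeffding's lemma.

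At most $n/\ell$ blocks have $m<n$. By the chain rule, the divergence of the output law from $\phi_n$ is at most $n\psi(\ell)^2/(8\ell)$. Pinsker's inequality gives the error bound. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

The upper bound is Theorem~\ref{th:block}. For the lower bound we use a form of Le Cam's two-point method. By a \emph{transcript} we mean the sequence of queries and replies.

\begin{lemma}\label{lem:two}
Let $0<\varepsilon\le\varepsilon_0$, let $B$ be odd and put $\Delta=9\varepsilon/\sqrt B$. For each integer $J$ fix state spaces and functions $\sigma_1,\ldots,\sigma_B$ of the trajectory with values $\pm1$. For each $\theta\in\{-1,1\}$ let a random model on these spaces be given. Suppose that, as $J\to\infty$, the following hold.
\begin{itemize}
\item[(a)] With probability tending to one, the model belongs to $\mathcal C$, and under its target the variables $\theta\sigma_b$ are independent with means at least $\Delta$.
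\item[(b)] For each fixed $K$, the two transcript laws of any procedure making at most $K$ queries are within $o(1)$ in total variation of those obtained with an idealised oracle. For this oracle, the conditional laws of each reply given the past, under $\theta=1$ and $\theta=-1$, have Kullback--Leibler divergence at most $I$.
\end{itemize}
Then $T(\mathcal C,\varepsilon)\ge2\varepsilon^2/I$.
\end{lemma}

\begin{proof}
Let $F=\{\sum_b\sigma_b>0\}$. For independent signs, the probability of $F$ increases in each mean. If all means equal $v$, with $v^2\le1/B$, its derivative in $v$ is
\[
\frac B2\binom{B-1}{(B-1)/2}\Big(\frac{1-v^2}4\Big)^{(B-1)/2}\ge\frac B2\cdot\frac1{\sqrt{2B}}\cdot\frac12\ge\frac{\sqrt B}6 .
\]
On the event in (a), $\phi_n(F)$ is therefore at least $(1+3\varepsilon)/2$ if $\theta=1$ and at most $(1-3\varepsilon)/2$ if $\theta=-1$.

Take a procedure with error at most $\varepsilon$ and cost at most $T$ on $\mathcal C$. Stop it, with an arbitrary output, if it attempts more than $K$ queries. On $\mathcal C$ this happens with probability at most $T/K$. With the idealised oracle, the probabilities of an output in $F$ under the two values of $\theta$ thus differ by at least $\varepsilon-2T/K-o(1)$, and the expected number of queries is at most $T+o(1)$. The chain rule and Pinsker's inequality give
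\[
\varepsilon-2T/K-o(1)\le\sqrt{(T+o(1))I/2}.
\]
Let $J\to\infty$ and then $K\to\infty$.
\end{proof}

\emph{The models.} Let $1\le\ell\le n/2$ and $0<\Delta\le1/8$, and put $a=4\Delta/\ell$ and $\gamma=\beta/2$. Let $B$ be the largest odd integer with $2\ell B\le n$, so that $B\ge n/(6\ell)$. The first $2\ell B$ steps form $B$ blocks, each made of $\ell$ pairs of steps. Any remaining steps have $G_k=1$ and independent uniform states.

A state is a pair $(\sigma,i)\in\{-1,1\}\times\{1,\ldots,J\}$. The sign is drawn uniformly at the first step of block $b$ and kept throughout the block; call it $\sigma_b$. The index is drawn uniformly at the first step of each pair and kept at the second. These kernels are fixed and may be disclosed to the procedure.

The weights depend on parameters $\theta_1,\ldots,\theta_B\in\{-1,0,1\}$ through a random table. Its entries $\zeta(b,\sigma,i)\in\{0,1,2\}$ are independent, with
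\[
\Prob(\zeta=2)=\frac{1+\theta_b\sigma a}{\alpha\gamma},\qquad\Prob(\zeta=1)=\frac1\alpha .
\]
At the first step of a pair, $G_k=\mathbf 1\{\zeta>0\}$. At the second, $G_k=\gamma/\alpha$ if $\zeta=2$ and $G_k=1/\alpha$ otherwise.

\emph{The assumptions.} First replace the frequencies in the table by their limits as $J\to\infty$. Then (A1) holds, with strict inequality $M_kG_k>1/\alpha$ at the first step of each pair. Given $\sigma$, the product of the two weights in a pair has mean $2\alpha^{-2}(1+\theta_b\sigma a/2)$. The first weight alone has mean proportional to $1+\theta_b\sigma a/(\gamma+1)$. Since $a\le1/2$,
\begin{equation}\label{eq:drift}
\ell\log\frac{1+a/2}{1-a/2}\le\frac{16}{15}\,\ell a<5\Delta .
\end{equation}
The function $H_{k,m}$ depends on the state through at most $\ell$ such factors and, when $k$ is the first step of a pair, through $G_{k+1}$. So $\sup H_{k,m}/\inf H_{k,m}<\gamma e^{5\Delta}<\beta$, which gives (A2).

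For $r\ge1$ the factor $G_{k+1}$ cancels in $H_{k,n}/H_{k,k+r}$, and the logarithm of this ratio has oscillation less than $5\Delta$. The ratio is constant if $k+r$ reaches the end of the block, and hence whenever $r\ge2\ell-1$. So (A3) holds provided
\begin{equation}\label{eq:admissible}
\ell=1\qquad\text{or}\qquad5\Delta\le\psi(2\ell-2).
\end{equation}
The blocks are independent under $\phi_n$. If $\theta_b=\pm1$, the mean of $\theta_b\sigma_b$ is
\[
\tanh\{\ell\operatorname{artanh}(a/2)\}\ge\tanh(2\Delta)>\Delta .
\]
Each of these statements either holds identically or is a strict inequality between continuous functions of finitely many frequencies. By the law of large numbers, they all hold for the random table with probability tending to one.

\emph{The information in a query.} Draws from $M_k$ do not depend on the table. Let an evaluation of $G_k$ reveal the whole entry $\zeta$, which can only help the procedure. A repeated entry carries no information, and a new one is independent of the past. Always $\Prob(\zeta=2)\ge1/(2\alpha\gamma)$ and $\Prob(\zeta=0)\ge1/2$. So the chi-squared divergence between the laws of an entry under any two parameter values is at most
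\begin{equation}\label{eq:info}
\Big(\frac{2a}{\alpha\gamma}\Big)^2(2\alpha\gamma+2)\le\frac{512\,\Delta^2}{\alpha\beta\,\ell^2}=:I .
\end{equation}
The same bound holds for the Kullback--Leibler divergence.

\emph{Conclusion.} Let $\varepsilon>0$. Take $\ell=\max\{1,\lfloor10^{-5}(L-1)\rfloor\}$, $\Delta=9\varepsilon/\sqrt B$ and $\theta_b=\theta$ for all $b$. If $\ell\ge2$, the definition of $L$ gives
\[
5\Delta\le45\varepsilon\sqrt{6\ell/n}\le\varepsilon\sqrt{(L-1)/n}<\psi(L-1)\le\psi(2\ell-2).
\]
So \eqref{eq:admissible} holds, and Lemma~\ref{lem:two} yields $T\ge c\,\alpha\beta\ell^2B\ge c\,\alpha\beta nL$. The case $\varepsilon=0$ follows because $L$ is constant for $\varepsilon$ in a right neighbourhood of zero, zero included. \qed

\subsection{Proof of Theorem~\ref{th:apf}}\label{app:apf}

(i) By Lemma~\ref{lem:run}(i), Jensen's inequality and Lemma~\ref{lem:run}(ii),
\[
\Prob(\hat X\in F)\ge\int_F\E_x[Z/\Zh]\,\phi_n(\ud x)\ge e^{-\alpha\beta n/N}\phi_n(F).
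\]

(ii) Let $\ell=\lceil10^5N/(\alpha\beta)\rceil$, so that $\ell\le CN/(\alpha\beta)$. If $2\ell>n$, then $\alpha\beta n/N\le C$ and the claim is trivial for small $c$. Otherwise use the models of Section~\ref{app:main} with $\Delta=1/8$.

For $\theta\in\{-1,1\}^B$, let $P_\theta$ be the joint law of transcript and output, averaged over the table. Let $P_0$ be this law when all $\theta_b=0$. On every model we stop the procedure after $2nN$ queries. By \eqref{eq:info} and successive conditioning,
\[
\int\Big(\frac{\ud P_\theta}{\ud P_0}\Big)^2\ud P_0\le(1+I)^{2nN}\le e^{B\Delta^2/16}.
\]
Put $F_\theta=\{\sum_b\theta_b\sigma_b\ge B\Delta/2\}$. By Hoeffding's inequality, any fixed trajectory lies in $F_\theta$ for at most a fraction $e^{-B\Delta^2/8}$ of the values of $\theta$. The Cauchy--Schwarz inequality then gives
\[
2^{-B}\sum_\theta P_\theta(\text{output}\in F_\theta)\le e^{-B\Delta^2/32}.
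\]
On the other hand, with probability tending to one as $J\to\infty$, the model with parameter $\theta$ satisfies (A1) and (A2) and, by Hoeffding's inequality, has $\phi_n(F_\theta)\ge1-e^{-B\Delta^2/8}$. The supremum of the error is therefore at least $1-2e^{-B\Delta^2/32}$. Finally, $B\ge n/(6\ell)\ge c\,\alpha\beta n/N$. \qed

\subsection{Proof of Theorem~\ref{th:mixing}}\label{app:mixing}

\emph{Upper bound.} Assumptions (A1) and (A2) hold with $\alpha=\beta=\Lambda^2$. With $m=k+r$, the average in \eqref{eq:average} is taken by a product of $r$ Markov kernels, proportional to $q_j(x,x')h_{j,m}(x')\mu(\ud x')$ for $k<j\le m$. Each dominates $\Lambda^{-2}$ times a probability measure that does not depend on $x$. So (A3) holds with $\psi(r)=\Lambda^2(1-\Lambda^{-2})^r$ for $r<n$. Then $L\le C\min\{n,\log(n/\varepsilon)\}$, and Theorem~\ref{th:block} applies.

\emph{The models.} By monotonicity it suffices to prove the lower bound for $\varepsilon>0$. Put
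\[
\ell=\min\Big\{n-1,\Big\lfloor\log_2\frac{\sqrt n}{200\varepsilon}\Big\rfloor\Big\}.
\]
Then $\ell\ge1$ and $\ell\ge c\min\{n,\log(n/\varepsilon)\}$. Let $B$ be the largest odd integer with $(\ell+1)B\le n$, so that $B\ge n/(6\ell)$. Set $\Delta=9\varepsilon/\sqrt B$, $a=4\Delta/\ell$ and $a_j=2^ja$. Since $a\le89\varepsilon/\sqrt n$, we have $a_\ell\le1/2$.

Form $B$ blocks, whose steps have \emph{positions} $0,\ldots,\ell$. A state is $x=(i,u,\zeta)\in\{1,\ldots,J\}\times\{-1,1\}^2$, the measure $\mu$ is uniform, and $G_k(x)=(2+\zeta)/3$. Give the state at step $k$ the hidden sign $s_k(x)=uf_k(i)$. At position 0 we set $f_k\equiv\theta$. All other $f_k(i)$ are independent fair signs.

At position 0, and after the last block, let $q_k=1$. At position $j\ge1$ let
\[
q_k(x,x')=\big\{1+\tfrac12s_{k-1}(x)s_k(x')\big\}\big\{1+a_js_k(x')\zeta'\big\}.
\]
This is a transition density with values in $[1/4,9/4]$, so the model always belongs to $\mathcal S_n(4)$. Let $\sigma_b$ be the coordinate $u$ at position 0 of block $b$.

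\emph{Condition (a) of Lemma~\ref{lem:two}.} Under the kernels $M_k$, the hidden signs $S_0,\ldots,S_\ell$ of a block form a symmetric two-state chain with $\E[S_0S_j]=2^{-j}$. Every product of these signs has non-negative mean. Under $\phi_n$ the blocks are independent, and the chain is reweighted by $W=\prod_{j=1}^\ell(1+a_jS_j/2)$. Expanding the product gives
\[
\E[S_0W]\ge\sum_{j=1}^\ell2^{-j}a_j/2=\ell a/2,\qquad \E[W]\le e^{a_\ell}<2 .
\]
So $\theta\sigma_b=S_0$ has mean at least $\ell a/4=\Delta$ under $\phi_n$.

\emph{Condition (b).} Only draws at positions $j\ge1$ are informative. Let the idealised oracle draw the index $i'$ of each reply uniformly among the indices not yet seen in any query or reply. For $K$ queries this changes the law of the transcript by at most $2K^2/J$.

Consider a draw at step $k$, in position $j$, from a state $(i,u,\zeta)$. Write $v=f_{k-1}(i)$ and $v'=f_k(i')$. The rest of the reply, $(u',\zeta')$, has probability
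\begin{equation}\label{eq:reply}
\tfrac14\big(1+\tfrac12uu'vv'\big)\big(1+a_ju'\zeta'v'\big).
\end{equation}
The sign $v'$ is fresh. Averaging over it and then over $v$, the probability of the reply given $\theta$ and the past is
\begin{equation}\label{eq:predictive}
\tfrac14\big(1+\tfrac12a_ju\zeta'm_\theta\big),\qquad m_\theta=\E[v\mid\theta,\text{past}].
\end{equation}

We claim that $|m_1-m_{-1}|\le2\cdot2^{-(j-1)}$ for every past. Take $\theta$ and the random signs $f_k(i)$ as the vertices of a graph, and join $v$ to $v'$ for each earlier informative draw. Every edge attaches a fresh vertex, so the graph is a forest. By \eqref{eq:reply}, the posterior law of the signs is a product of edge factors $1\pm\frac12vv'$ and positive single-vertex factors.

If $v$ is not connected to $\theta$, then $m_1=m_{-1}$. Otherwise the path from $\theta$ to $v$ has at least $j-1$ edges, because each edge changes the position by one. The signs along this path form a Markov chain. Its transition from a sign $y$ to the next sign $y'$ is proportional to $(1\pm\frac12yy')(1+\tau y')$, where $|\tau|<1$ accounts for the part of the tree at and beyond $y'$. The conditional mean of $y'$ is an affine function of $y\in\{-1,1\}$, with slope of modulus
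\[
\frac12\Big(\frac{\tau+1/2}{1+\tau/2}-\frac{\tau-1/2}{1-\tau/2}\Big)=\frac12\cdot\frac{1-\tau^2}{1-\tau^2/4}\le\frac12 .
\]
(This contraction under arbitrary external fields is familiar from Ising models on trees; see Berger et al., 2005.) Multiplying the slopes proves the claim.

By \eqref{eq:predictive}, $u'$ is a fair sign independent of $\zeta'$. The means of $\zeta'$ under the two hypotheses have modulus at most $1/4$ and differ by at most $a_j2^{-(j-1)}=2a$. Their divergence is thus at most $(2a)^2/(1-1/16)\le80\Delta^2/\ell^2$. Lemma~\ref{lem:two} gives $T\ge c\,\ell^2B\ge c\,n\ell$. \qed

\subsection{Proof of Theorem~\ref{th:near}}\label{app:near}

\emph{Lower bound.} First let $G_k=1$ and let each $M_k$ be a point mass on an unknown bit. Comparing two models that differ only in the $k$th bit shows that $M_k$ must be queried with probability at least $1-2\varepsilon$. Hence $T\ge(1-2\varepsilon)n$.

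Now put $\ell=\lfloor10^{-6}n\min(1,\delta^2/\varepsilon^2)\rfloor$. If $\ell=0$, then $A\le10^6n$ and we are done. Otherwise use the blocks and kernels of Section~\ref{app:main}, with $\Delta=9\varepsilon/\sqrt B$ and $a=4\Delta/\ell$. The choice of $\ell$ gives $\Delta\le\delta/32$.

Let the table entries now be signs with mean $4\theta\sigma a/\delta$, which has modulus at most $1/2$. Put $G_k=1+\delta\zeta/8$ at the first step of a pair and $G_k=1$ at the second. The limiting mean weight of a pair is $1+\theta\sigma a/2$, so the $\sigma_b$ have the same limiting law as before. By \eqref{eq:drift}, the limiting value of $\osc\log h_{k,n}$ is at most $\delta/3+5\Delta<\delta$. One entry carries divergence at most $C\Delta^2/(\delta\ell)^2$. Lemma~\ref{lem:two} gives $T\ge c\,\delta^2n\ell\ge cA$.

\emph{Upper bound.} Since $H_{m,n}=M_{m+1}h_{m+1,n}$, we have $\osc\log H_{m,n}\le\delta$. By \eqref{eq:average}, (A3) holds with $\psi(r)=\delta$ for $r<n$, and $\osc\log h_{k,m}\le2\delta$ for all $k\le m$. We use Algorithm 2 with a different sampler for the windows.

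Consider a window of length $d$, with target $\pi$ and normalising constant $Z$. The summands of $U_k$ in \eqref{eq:product} lie in $[e^{-2\delta},e^{2\delta}]$. Given the past, $\log U_k$ therefore has mean in $[-C\delta^2/N,0]$, and changing one particle changes it by at most $C\delta/N$. The bounded differences inequality and successive conditioning give
\[
\E[(\Zh/Z)^\lambda]\le\exp(C\lambda^2\delta^2d/N),\qquad|\lambda|\ge1 .
\]
Let $0<\eta\le1/64$ and $N=\lceil C_1\delta^2d\log(1/\eta)\rceil$. For a large universal $C_1$, the right-hand side is at most $1/\eta$ at $\lambda=\pm4\log(1/\eta)$. Markov's inequality then gives
\[
\Prob(\Zh<Z/2)\le\eta,\qquad\E[\Zh/Z;\,\Zh>2Z]\le\eta .
\]

An attempt consists of a pilot run, giving an estimate $z$, and a second run, whose trajectory is accepted with probability $\min\{1,\Zh/(4z)\}$. Let $\nu$ be the sub-probability law of the trajectory accepted in one attempt. Pilots with $z<Z/2$ contribute mass at most $\eta$. Given $z\ge Z/2$, Lemma~\ref{lem:run}(i) shows that the contribution differs from $\{Z/(4z)\}\pi$ by a measure of mass at most $\eta$. Hence $|\nu-w\pi|$ has mass at most $2\eta$, where
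\[
w=\E[Z/(4z);\,z\ge Z/2]\ge(1-2\eta)/8\ge1/16 .
\]
So an attempt succeeds with probability at least $1/32$, and the first accepted trajectory has error at most $32\eta$. The window costs at most $CdN$.

Take $\ell=\min\{n,\lceil n\delta^2/\varepsilon^2\rceil\}$. The number of windows is $B'=\lceil n/\ell\rceil\le1+\varepsilon^2/\delta^2$. Put $\eta=\varepsilon/(64B')$, so that $\log(1/\eta)\le C\log\{1/(\varepsilon\delta)\}$. By Section~\ref{app:block}, exact window draws would give error at most $\varepsilon/4$. The approximate draws add at most $32\eta B'=\varepsilon/2$. The total cost is at most
\[
Cn\Big\{1+\delta^2\ell\log\frac1{\varepsilon\delta}\Big\}.
\]
If $n\delta^2\ge\varepsilon^2$, then $n\delta^2\ell\le2A$. Otherwise $\ell=1$ and $\delta<\varepsilon$, so the expression in braces is bounded. \qed

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

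Andrieu, C., Doucet, A. and Holenstein, R. (2010) Particle Markov chain Monte Carlo methods. \emph{J. R. Statist. Soc.} B, \textbf{72}, 269--342.

Andrieu, C., Lee, A. and Vihola, M. (2018) Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. \emph{Bernoulli}, \textbf{24}, 842--872.

Berger, N., Kenyon, C., Mossel, E. and Peres, Y. (2005) Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields}, \textbf{131}, 311--340.

Dau, H.-D. and Chopin, N. (2023) On backward smoothing algorithms. \emph{Ann. Statist.}, \textbf{51}, 2145--2169.

Douc, R., Moulines, \'E. and Olsson, J. (2007) On the auxiliary particle filter. arXiv:0709.3448.

Doucet, A., Briers, M. and S\'en\'ecal, S. (2006) Efficient block sampling strategies for sequential Monte Carlo methods. \emph{J. Comput. Graph. Statist.}, \textbf{15}, 693--711.

Golowich, N. et al. (2026) Reject, resample, repeat: understanding parallel reasoning in language model inference. Preprint.

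Gon\c{c}alves, F. B., \L{}atuszy\'nski, K. and Roberts, G. O. (2017) Barker's algorithm for Bayesian inference with intractable likelihoods. \emph{Braz. J. Probab. Stat.}, \textbf{31}, 732--745.

Guarniero, P., Johansen, A. M. and Lee, A. (2017) The iterated auxiliary particle filter. \emph{J. Am. Statist. Ass.}, \textbf{112}, 1636--1647.

Hayes, T. P. and Sinclair, A. (2010) Liftings of tree-structured Markov chains. In \emph{Proc. APPROX-RANDOM 2010}. Springer.

Huber, M. (2016) Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.}, \textbf{25}, 577--591.

Huggins, J. H. and Roy, D. M. (2019) Sequential Monte Carlo as approximate sampling: bounds, adaptive resampling via $\infty$-ESS, and an application to particle Gibbs. \emph{Bernoulli}, \textbf{25}, 584--622.

Johansen, A. M. and Doucet, A. (2008) A note on auxiliary particle filters. \emph{Statist. Probab. Lett.}, \textbf{78}, 1498--1504.

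Kantas, N., Doucet, A., Singh, S. S., Maciejowski, J. and Chopin, N. (2015) On particle methods for parameter estimation in state-space models. \emph{Statist. Sci.}, \textbf{30}, 328--351.

Karjalainen, J., Lee, A., Singh, S. S. and Vihola, M. (2023) Mixing time of the conditional backward sampling particle filter. arXiv:2312.17572.

Lee, A., Doucet, A. and \L{}atuszy\'nski, K. (2014) Perfect simulation using atomic regeneration with application to sequential Monte Carlo. arXiv:1407.5770.

Lin, M., Chen, R. and Liu, J. S. (2013) Lookahead strategies for sequential Monte Carlo. \emph{Statist. Sci.}, \textbf{28}, 69--94.

Lindsten, F., Douc, R. and Moulines, \'E. (2015) Uniform ergodicity of the particle Gibbs sampler. \emph{Scand. J. Statist.}, \textbf{42}, 775--797.

Nacu, \c{S}. and Peres, Y. (2005) Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, \textbf{15}, 93--115.

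Olsson, J., Capp\'e, O., Douc, R. and Moulines, \'E. (2008) Sequential Monte Carlo smoothing with application to parameter estimation in nonlinear state space models. \emph{Bernoulli}, \textbf{14}, 155--179.

Pitt, M. K. and Shephard, N. (1999) Filtering via simulation: auxiliary particle filters. \emph{J. Am. Statist. Ass.}, \textbf{94}, 590--599.

Rohatgi, D. et al. (2025) Taming imperfect process verifiers: a sampling perspective on backtracking. Preprint.

Sinclair, A. and Jerrum, M. (1989) Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. Comput.}, \textbf{82}, 93--133.

\endgroup
\end{document}
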